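# Plane-fronted gravitational waves passing a Schwarzschild black hole: the wavefront and the late-time tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the solution of the linearized Einstein equations that describes a plane-fronted gravitational pulse passing a Schwarzschild black hole. We prove that it is smooth outside the horizon, including on the optical axis, and that it vanishes ahead of the wavefront of geometric optics. We then determine its tail, with all multipoles summed, uniformly in every cone $r\le(1-\delta)t$ away from the horizon. Up to a redshift factor, the radiative Weyl scalars of the tail are those of a second plane wave, which travels in the incident direction. Its strain is $2M\mu_k/[t-z+2M\ln(t/M)]^{k+1}$, where $\mu_k$ is the first nonzero moment of the time derivative of the incident strain. A tail therefore appears in every direction, also in front of the black hole. The curvature decays as $t^{-3}$ for a signal with memory and generically as $t^{-4}$ without memory, against $t^{-7}$ in Price's law.

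## I. Introduction

An isolated black hole is dark, but it leaves an imprint on any gravitational wave (GW) that passes it. If the source is distant, the wave arrives with a plane front. A basic problem of GW lensing is thus to determine what a black hole does to a plane-fronted pulse.

In the weak field, this problem is treated with the diffraction integral [2], whose signal never precedes the first light ray [3]. Back-scattering is known there at first order in the lens mass [4].

In strong gravity, the results have been numerical. He and Wu [1] simulated plane-fronted wave trains in three dimensions. They found a front that follows null geodesics, a finite beam on the optical axis, and a tail whose strength depends on direction. They saw no tail in front of the black hole. Partial-wave calculations followed [5], and Li, Hou and Zhao [6] showed numerically that the series converges at finite distance. He [7] has recently carried time-domain simulations over to the Kerr spacetime. To our knowledge, no law for the tail of the full plane-fronted wave has been established.

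The theorems on Price's law [8,9] concern data that decay at infinity. Scattering from past null infinity has been analysed for finite energy or for fixed multipoles [10]. A plane wave has infinite energy, and its incoming radiation is a delta function on the sky. At distances comparable to $t$, all of its multipoles contribute to the tail at the same order.

In this work we prove that an incident strain $H(t-z)$ leaves behind the plane wave
$$
H_{\rm tail}(\tau)=\frac{2M\mu_k}{\tau^{k+1}},\qquad \tau=t-z+2M\ln\frac tM,\qquad \mu_k=\int v^k\dot H(v)\,dv,\tag{1}
$$
where $k$ is the first index with $\mu_k\ne0$. The precise statement is Theorem 2.

The mechanism is the Coulomb factor $s^{-2Ms}$ in the Laplace transform. This factor is familiar from the point lens [2] and from single multipoles at low frequency [11], and the link between tails and branch cuts goes back to Leaver [8]. The leading term of Eq. (1) is also what the first-order Green functions [4] suggest. What is new is the law for the actual black hole, valid from the strong field out to $r=(1-\delta)t$, with its logarithmic correction and an error bound. It rests on estimates that are uniform in the multipole number.

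We do not use the evolution equations of Ref. [1], because their gauge excludes even-parity radiation (see the Appendix). We set $G=c=1$.

Section II describes the background, and Sec. III defines the plane-fronted solution. Section IV derives the radial estimates. Section V proves the results, and Sec. VI concludes.

## II. Background spacetime

We write
$$
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2M}r,
$$
and put $x=r+2M\ln(r/2M-1)$ and $z=r\cos\theta$. The isotropic radius $\rho$ and the refractive index $n$ are given by
$$
r=\rho\Big(1+\frac M{2\rho}\Big)^2,\qquad n=\frac{dx}{d\rho}=\frac{(1+M/2\rho)^3}{1-M/2\rho}.
$$

Light travel times are distances $d$ in the complete optical metric $n^2(d\rho^2+\rho^2d\Omega^2)$. Let $p_X$ be the point $x=X$, $\theta=\pi$. The first arrival time of a plane front coming from $z=-\infty$ is
$$
S(p)=\lim_{X\to\infty}\,[d(p,p_X)-X].\tag{2}
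$$
By the triangle inequality, the bracket is nonincreasing in $X$ and bounded below by $-x(p)$. Hence the limit exists, and $|S(p)-S(q)|\le d(p,q)$.

## III. Perturbed spacetime

### A. Master equation and metric

Let $L=\ell(\ell+1)$ and $\Lambda=L(L-2)$, with $\ell\ge2$. For time dependence $e^{st}$, the Regge–Wheeler equation [12] is
$$
\psi''=(V+s^2)\psi,\qquad V=f\Big(\frac L{r^2}-\frac{6M}{r^3}\Big)>0,\tag{3}
$$
where a prime denotes $\partial_x$. Define $D_\pm=\partial_r\pm f^{-1}\partial_t$ and $\mathcal T_\pm\psi=r^{-2}D_\pm^2(r\psi)$. On solutions of Eq. (3),
$$
\mathcal T_\pm\psi=\frac1{r^3f}\Big[\Big(2-\frac{6M}r\pm2sr\Big)\Big(r\partial_r\pm\frac{sr}f\Big)+L-\frac{6M}r\Big]\psi .\tag{4}
$$

We use two classical results.

1. If $\psi$ solves Eq. (3), then $r^4f^2\mathcal T_-\psi$ solves the radial Teukolsky equation of spin $-2$ [13].
2. If $\bar\Theta$ solves the Teukolsky equation of spin $-2$, then the real part of a second-order differential operator applied to $\bar\Theta$ is a linearized vacuum metric $h_{\mu\nu}$. It can be normalized so that its gauge-invariant Weyl scalars in the Kinnersley tetrad are $\psi_0=D_+^4\Theta$ and $\psi_4=(\bar\eth^4\Theta-12M\partial_t\bar\Theta)/4r^4$ [14].

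The harmonics of spin weight 2 that we need are $Y_\ell(\theta)e^{2i\varphi}$, where
$$
Y_\ell(\theta)=\sin^4\tfrac\theta2\;P^{(0,4)}_{\ell-2}(-\cos\theta),\qquad |Y_\ell|\le Y_\ell(\pi)=1.
$$
The operator $\bar\eth^4$ replaces $Y_\ell$ by $\Lambda\tilde Y_\ell$, with $\tilde Y_\ell(\theta)=(-1)^\ell Y_\ell(\pi-\theta)$.

Given a Regge–Wheeler field $\Psi=\sum\Psi_\ell Y_\ell e^{2i\varphi}$, we define $\Theta$ by its modes,
$$
\Theta_\ell=\frac{r^4f^2\,\mathcal T_-\Psi_\ell}{\Lambda+12Ms}.\tag{5}
$$
For $Z=rf^2\mathcal T_-\psi$, Eq. (3) gives
$$
r^2D_+Z=f\Big[\Big(L-2+\frac{6M}r\Big)D_-\psi+\frac{6M}{r^2}\psi\Big],\qquad (r^2D_+)^2Z=(\Lambda+12Ms)\psi .
$$
Therefore
$$
(r^2D_+)^2(r^{-3}\Theta)=\Psi.\tag{6}
$$
Since $D_+^4=\mathcal T_+(r^2D_+)^2r^{-3}$, we obtain
$$
\psi_0=\mathcal T_+\Psi,\qquad
\psi_4=\frac{f^2}4\sum_\ell\frac{\Lambda\,\mathcal T_-\Psi_\ell}{\Lambda+12Ms}\,\tilde Y_\ell e^{2i\varphi}-\frac{3M}{r^4}\partial_t\bar\Theta .\tag{7}
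$$

### B. Flat spacetime limit

For $M=0$, a plane wave with strain $h_+-ih_\times=H(t-z)$ has, up to the sign convention for the Weyl tensor,
$$
\psi_0=2\ddot H\sin^4\tfrac\theta2\,e^{2i\varphi},\qquad \psi_4=\tfrac12\ddot H\cos^4\tfrac\theta2\,e^{2i\varphi}.\tag{8}
$$
The regular radial solution with incoming part $e^{sr}$ is $R^0_\ell=2sr\,i_\ell(sr)$, where $i_\ell$ is the modified spherical Bessel function. A superscript 0 always refers to $M=0$. We have
$$
\begin{aligned}
\sum_\ell(2\ell+1)Y_\ell\,\mathcal T^0_+R^0_\ell&=8s^3\sin^4\tfrac\theta2\,e^{-sz},\\
\sum_\ell(2\ell+1)\tilde Y_\ell\,\mathcal T^0_-R^0_\ell&=8s^3\cos^4\tfrac\theta2\,e^{-sz}.
\end{aligned}\tag{9}
$$
To check the first identity, put $y=\sin^2(\theta/2)$, so that $\int_0^1Y_\ell^2dy=1/(2\ell+1)$. Rodrigues' formula gives
$$
\int_0^1Y_\ell\,y^2e^{-sz}dy=\frac{(\ell+2)!}{(2\ell+1)!}\,e^{-sr}(2sr)^{\ell-2}\,{}_1F_1(\ell+3;2\ell+2;2sr).
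$$
Termwise differentiation of the series of $re^{sr}R_\ell^0$ shows that this equals $\mathcal T^0_+R^0_\ell/8s^3$. The second identity follows from $s\to-s$, $\theta\to\pi-\theta$.

### C. Plane-fronted waves

Let $u\sim e^{sx}$ as $x\to-\infty$ and $w\sim e^{-sx}$ as $x\to+\infty$ be solutions of Eq. (3). The function $u$ is analytic for $\operatorname{Re}s>-1/4M$. The function $w$ continues to $|\arg s|\le\pi$, its asymptotic form being imposed along the ray $\arg r=-\arg s$ [15]. Put
$$
W=u'w-uw',\qquad R_\ell=\frac{2su}W .
$$
Thus $R_\ell$ is ingoing at the horizon and has incoming part $e^{sx}$ at infinity.

We call a complex profile $H(v)$ *admissible* if it is smooth, vanishes for $v\le0$, and has all derivatives of order at least one bounded by multiples of $e^{-\gamma v}$ for some $\gamma>0$. This allows a ringdown and a memory $H(\infty)\neq0$. The transform
$$
N(s)=\int e^{-sv}\dot H\,dv=\sum_j\frac{(-s)^j\mu_j}{j!}
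$$
is analytic and rapidly decreasing in $\operatorname{Re}s\ge-\gamma/2$. Unless $H=0$, some $\mu_j$ is nonzero.

The plane-fronted wave with profile $H$ is
$$
\Psi=e^{2i\varphi}\sum_{\ell\ge2}(2\ell+1)Y_\ell(\theta)\int_{\operatorname{Re}s={\rm const}>0}\frac{ds}{2\pi i}\,e^{st}\,\frac{N(s)}{4s^2}R_\ell(s,x).\tag{10}
$$
By Eq. (9), it reduces to Eq. (8) for $M=0$. For $M>0$, each multipole carries the incoming radiation of that plane wave, and nothing leaves the past horizon. These are the usual scattering boundary conditions [6].

## IV. Radial estimates

We now set $M=1$ and fix $r_0\in(2,3)$. The positive constants $C,c$ may depend on $r_0$, but never on $\ell$, $s$ or $t$. We first choose a large radius $\rho_1$ and then a small number $\varepsilon$.

We repeatedly use a barrier argument for Riccati equations. Suppose that $\dot y=-\Gamma y+\beta y^2+F$ along a path, and that $B>0$ satisfies
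$$
\dot B+B\operatorname{Re}\Gamma>|F|+|\beta|B^2 .\tag{11}
$$
Then the bound $|y|\le B$ persists along the path, as one sees at a first point of equality. To start from infinity, we impose $y=0$ at a distant point and pass to the limit.

### A. The right half-plane

Let $G(s;x,X)=u(x_<)w(x_>)/W$ be the Green function, and put $R^X_\ell=2se^{sX}G(s;x,X)$. Then $R^X_\ell\to R_\ell$ as $X\to\infty$.

**Lemma 1.** *Let $\operatorname{Re}s>0$. Then $|G|\le1/(2\operatorname{Re}s)$. For $r\ge r_0$ and $x+1\le X\le\infty$,*
$$
|R^X_\ell|\le C\,\frac{r^{1/2}|s|^{3/2}}{\operatorname{Re}s}\,e^{x\operatorname{Re}s}\min\{1,e^{C|s|-c\ell/r}\}.\tag{12}
$$

*Proof.* Multiply $-G''+(V+s^2)G=\delta_X$ by $\bar s\bar G$, integrate, and take the real part. This gives
$$
2|s|\sup|G|^2\le\int(|G'|^2+|s|^2|G|^2)\le\frac{|s|\,|G(X,X)|}{\operatorname{Re}s},
$$
which proves the first bound.

The function $q=e^{-s(x-X)}G$ obeys $-q''-2sq'+Vq=\delta_X$. Multiplication by $\bar s\bar q$ gives
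$$
\operatorname{Re}s\int(|q'|^2+V|q|^2)+|s|^2|q(-\infty)|^2\le\frac{|s|}{2\operatorname{Re}s}.
$$
Since $V\ge c$ near $r_0$, the Cauchy–Schwarz inequality gives Eq. (12) without its last factor.

If $\ell\ge Cr|s|$, then $(|R^X_\ell|^2)''\ge c(\ell/r)^2|R^X_\ell|^2$ on $[x-1,x+1]$. Comparison with a hyperbolic cosine supplies the last factor. ∎

By Eq. (3), derivatives cost only powers of $\ell+|s|$ in such bounds.

### B. Static solutions

With $\chi=n^{-1/2}\psi$, Eq. (3) becomes
$$
\partial_\rho^2\chi=\Big(\frac L{\rho^2}+s^2n^2+U\Big)\chi,\qquad U=n^{1/2}\partial_\rho^2n^{-1/2}-\frac6{r\rho^2}.\tag{13}
$$
Here $n^2=1+4/\rho+O(\rho^{-2})$ and $U=O(\rho^{-3})$. Both are independent of $\ell$, which is the reason for using the isotropic radius.

For $s=0$, let $a\sim r^{\ell+1}$ be the solution that is regular at the horizon, and let $b\sim r^{-\ell}$ be the decaying solution. Both are positive, $a'b-ab'=2\ell+1$, and $a=r^3$ for $\ell=2$. Comparison with constant potentials shows that $a'/a$ and $-b'/b$ lie between $c\ell$ and $C\ell$ on any fixed compact interval.

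For $\rho\ge\rho_1$ we have
$$
n^{-1/2}a=\rho^{\ell+1}e^{g_+},\quad n^{-1/2}b=\rho^{-\ell}e^{g_-},\quad g_\pm=O(\rho^{-1}),\quad\partial_\rho g_\pm=O(\rho^{-2}).\tag{14}
$$
Indeed, $e^{g_-}$ solves
$$
e^{g_-(\rho)}=1+\frac1{2\ell+1}\int_\rho^\infty\tilde\rho\,\big[1-(\rho/\tilde\rho)^{2\ell+1}\big]\,Ue^{g_-}d\tilde\rho .
$$
Iteration gives the bounds on $g_-$ with an extra factor $1/\ell$. It works along every complex ray, so $g_-$ is single-valued for large $|\rho|$ and real on both real half-axes. Integrating the Wronskian relation from a fixed radius well below $\rho_1$ gives $ab/n=\rho[1+O(1/\ell\rho)]$. The bounds on $g_+$ then follow from $a'/a=b'/b+(2\ell+1)/ab$.

### C. The outgoing solution

**Lemma 2.** *Let $0<|s|\le\varepsilon\ell$ and $|\arg s|\le\pi$. For $r\ge r_0$ and $\rho\le\rho_1$,*
$$
w=(2\ell-1)!!\,s^{-\ell}(s/\ell)^{2s}\,b\,e^{E},\qquad |E|\le C|s|,\qquad|E'|\le C|s|^2/\ell .\tag{15}
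$$
*If $s$ is real, of either sign, then $|\operatorname{Im}E|\le C|s|^2$.*

*Proof.* We begin on the ray $\zeta=s\rho\ge\zeta_1=e\rho_1|s|$. Let $K(\zeta)\propto\zeta^{\ell+1/2}K_{\ell+1/2}(\zeta)$, with $K(0)=1$, and put $j=-\partial_\zeta\ln K=K_{\ell-1/2}/K_{\ell+1/2}$. The recurrence relation and the finite series for $K_{\ell+1/2}$ give
$$
0<j\le\min(1,\zeta/\ell),\qquad \ell/\zeta+j\ge1.
$$
Put $\eta=-\partial_\zeta g_-=O(|s|/\zeta^2)$ and $P=\ell/\zeta+j+\eta$. We seek $w$ in the form
$$
w=A\,b\,K(\zeta)\,(\zeta+\ell)^{-2s}\exp\Big(-\int_\zeta^\infty y\Big).
$$
Equation (13) becomes
$$
\partial_\zeta y=2\Big(P+\frac{2s}{\zeta+\ell}\Big)y-y^2+F,\qquad
F=n^2-1-2\eta j-\frac{4sP}{\zeta+\ell}-\frac{2s+4s^2}{(\zeta+\ell)^2}.
$$
The Coulomb term $4s/\zeta$ of $n^2-1$ combines with $-4s(\ell/\zeta+j)/(\zeta+\ell)$ to give $4s(1-j)/(\zeta+\ell)$. Hence
$$
|F|\le C\Big[\frac{|s|\ell}{(\zeta+\ell)^2}+\frac{|s|}{\zeta(\zeta+\ell)}+\frac{|s|^2}{\zeta^2}\Big].
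$$
For inward integration, the damping satisfies $\operatorname{Re}\Gamma\ge c(\zeta+\ell)/\zeta$. Thus Eq. (11) holds with
$$
B=C_1\Big[\frac{|s|\ell}{(\zeta+\ell)^2}+\frac{|s|^2}{\zeta(\zeta+\ell)}\Big]
$$
if $C_1$ is large and $\varepsilon$ is small. It follows that $\int_{\zeta_1}^\infty|y|\le C|s|$ and $|y(\zeta_1)|\le C|s|/\ell$.

At infinity, $x=\rho+1+2\ln(\rho/2)+o(1)$ and $K\sim\zeta^\ell e^{-\zeta}/(2\ell-1)!!$. The condition $w\sim e^{-sx}$ therefore fixes
$$
A=(2\ell-1)!!\,s^{-\ell}(2s)^{2s}e^{-s}.
$$
This proves Eq. (15) at $\zeta_1$. For real $s$, the function $E$ is real there.

We now follow the spiral $\rho=\rho_1e^{(1-i\arg s)\nu}$ from $\nu=1$ to $\nu=0$, and then the real axis down to $r_0$. On this path $y=\partial_\rho E$ obeys
$$
\partial_\rho y+2y\,\partial_\rho\ln(n^{-1/2}b)+y^2=s^2n^2 .
$$
The path has bounded length, and the damping is at least $c\ell$ by Sec. IV B. The constant barrier $C|s|^2/\ell$ applies, so $E$ changes by only $O(|s|^2/\ell)$. ∎

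### D. The ingoing solution

Let $I(\zeta)=(2\ell+1)!!\,\zeta^{-\ell}i_\ell(\zeta)$, so that $I(0)=1$.

**Lemma 3.** *For $|s|\le\varepsilon$, $r\ge r_0$ and $\rho\le\rho_1$, we have $u'/u=(a'/a)[1+O(|s|)]$. If $s=-\sigma$ with $0<\sigma\le\varepsilon$, then for all $r\ge r_0$,*
$$
u\propto a\,I(\sigma\rho)\,e^{\tilde E},\qquad|\tilde E|\le C\sigma(\ell+\sigma\rho),\qquad|\partial_\rho\tilde E|\le C\sigma(\sigma+\ell/\rho^2),\tag{16}
$$
*where $\tilde E$ is real.*

*Proof.* Put $Q=a'/a$ and $u'/u=s+Q(1+y)$. Then
$$
y'=-(V/Q+Q+2s)y-Qy^2-2s,\qquad y(-\infty)=-\frac{4s}{1+4s}.
$$
For $\rho\le\rho_1$ we have $Q\le\int_{-\infty}^xV\le CV$. So $C_1|s|$ is a barrier, which proves the first claim. It also proves Eq. (16) for $\rho\le\rho_1$.

For $\rho\ge\rho_1$, let $J=\partial_\rho\ln I(\sigma\rho)$. It satisfies $0\le J\le\sigma$ and $(\ell+1)/\rho+J\ge\sigma$. The function $y=\partial_\rho\tilde E$ obeys
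$$
\partial_\rho y+2\Big(\frac{\ell+1}\rho+\partial_\rho g_++J\Big)y+y^2=\sigma^2(n^2-1)-2J\,\partial_\rho g_+=O(\sigma^2/\rho).
$$
Here $C_1\sigma(\sigma+\ell/\rho^2)$ is a barrier. Integration gives the bound on $\tilde E$. ∎

### E. Crossing the imaginary axis

For large $t$ we put
$$
\kappa=t^{-2/3},\qquad\Omega=t^{1/100}.
$$
Let $\mathcal B$ be the box $|\operatorname{Re}s|\le\kappa$, $|\operatorname{Im}s|\le\Omega$, with $0$ removed and a cut along the negative axis. Both edges of the cut belong to $\mathcal B$. We write $\|\psi\|=|\psi|+|\psi'|$.

**Lemma 4.** *Let $t$ be large and $\ell\le t^{5/4}$. Then $W$ has no zero in $\mathcal B$. For $s\in\mathcal B$ and $r_0\le r\le t$,*
$$
\|R_\ell\|\le e^{Ct^{5/4}\ln t}\ \text{ if }|s|\ge\kappa,\qquad
\|R_\ell\|\le e^{\kappa r+Ct^{1/4}}\ \text{ if }\operatorname{Re}s=-\kappa .\tag{17}
$$

*Proof.* We have $dV/dr=-2r^{-5}[Lr^2-3(L+3)r+24]$. So the only critical point of $V$ is a maximum $x_m$, located in $3<r<3.3$. We shall show that, with the norms taken at $x_m$,
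$$
\|u\|\,\|w\|\le t^C|W|,\qquad\sup_{x(r_0)\le x\le x_m}|u|\le t^C\|u\|,\tag{18}
$$
$$
1+\|w(-s)\|\le e^{t^{1/4}}\|w(s)\|\qquad\text{if }|s|\ge\kappa.\tag{19}
$$
We also use Gronwall's inequality for $|\psi'|+(1+|s|+\ell/r)|\psi|$. Over an interval of length $\Delta x$ in $r_0\le r\le t$, it bounds the change of $\ln\|\psi\|$ by
$$
C[\ell\ln t+(1+|s|)\Delta x].\tag{20}
$$

*Step 1: Eq. (19).* If $|s|\le\varepsilon$ or $\ell\ge t^{1/10}$, Lemma 2 applies. We have $(2\ell-1)!!\,|s|^{-\ell}b\ge c(\ell/e\rho_1|s|)^\ell\ge c$ and $|(s/\ell)^{2s}e^E|=e^{O(\Omega\ln t)}$. This gives Eq. (19).

In the remaining case, put $y_1=t^{1/7}$ and consider the ray $x=x_m+y_1+\nu|s|/s$, $\nu\ge0$. The function $q=w'/w+s$ obeys $q'=V+2sq-q^2$, and $CL/[|s|(y_1+\nu)^2]$ is a barrier. At $x=x_m+y_1$ we obtain
$$
w'/w=-s+o(1),\qquad\ln(e^{sx}w)=O(\ell^2/y_1).\tag{21}
$$
Equation (20) then gives $\ln\|w(\pm s)\|=O(t^{1/6})$ at $x_m$, and Eq. (19) follows.

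*Step 2: Eq. (18).* If $|s|\le\varepsilon$, Lemmas 2 and 3 give $W=uw\,(a'/a-b'/b)[1+O(\varepsilon)]$, and $|u|$ is increasing. This proves Eq. (18).

For $|s|>\varepsilon$ we use a virial identity of Morawetz type [16]. By complex conjugation we may assume that $\omega=\operatorname{Im}s\ge\varepsilon/2$. Let $y=|x-x_m|\in[0,y_1]$ on either side of $x_m$, and let a dot denote $\partial_y$, so that $\dot V\le0$. Suppose that $\psi$ solves Eq. (3) and that
$$
|\dot\psi/\psi+s|\le\omega/2\quad\text{at }y=y_1.\tag{22}
$$
Define
$$
\mathcal N=\int_0^{y_1}\big(2|\dot\psi|^2+y|\dot V||\psi|^2\big)dy.
$$
Since $y|\dot V|\ge c$ on $[1,2]$, we have $|\psi(y)|^2\le C(1+y)\mathcal N$.

Equation (3) gives
$$
\partial_y\operatorname{Im}(\dot\psi\bar\psi)=\operatorname{Im}(s^2)|\psi|^2,
$$
$$
\partial_y\Big\{y\big[|\dot\psi|^2-(V+\operatorname{Re}s^2)|\psi|^2\big]+\operatorname{Re}(\dot\psi\bar\psi)\Big\}
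=2|\dot\psi|^2+y|\dot V||\psi|^2+O(\kappa\omega y|\psi\dot\psi|).
$$
By Eq. (22), the first identity implies
$$
\tfrac\omega2|\psi(y_1)|^2\le-\operatorname{Im}(\dot\psi\bar\psi)(0)+C\kappa\omega y_1^2\mathcal N.
$$
In the second identity, the boundary term at $y_1$ is at most $Cy_1\omega^2|\psi(y_1)|^2$. We combine the two. The errors are $O(\kappa\omega^2y_1^3)\mathcal N=o(\mathcal N)$. With $\lambda=C_0y_1\omega$ for a fixed large $C_0$, the result is
$$
\mathcal N/2\le-\operatorname{Re}(\dot\psi\bar\psi)(0)-\lambda\operatorname{Im}(\dot\psi\bar\psi)(0).\tag{23}
$$
In particular $\psi(0)\ne0$. Equation (3) also gives $|\dot\psi(0)|^2\le t^C\mathcal N$. Hence $m=-\dot\psi(0)/\psi(0)$ satisfies
$$
\operatorname{Re}m+\lambda\operatorname{Im}m\ge c,\qquad|m|\le t^C.\tag{24}
$$

The solution $u$ satisfies Eq. (22), because $u'/u=s+O(Le^{x/2})$ near the horizon. For $\ell<t^{1/10}$, so does $w$, by Eq. (21). For $\ell\ge t^{1/10}$, Eq. (24) for $w$ follows directly from Lemma 2, since $\lambda|s|^2/\ell=o(\ell)$.

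Now $W=uw(m_u+m_w)$, and Eq. (24) gives $|m_u+m_w|\ge c/\lambda$. This proves the first part of Eq. (18), and so $W\neq0$. The second part follows from Eq. (23).

*Step 3: Eq. (17).* Equation (18) gives $\|R_\ell\|\le t^C/\|w\|$ at $x_m$, and the same bound between $x(r_0)$ and $x_m$. The first estimate in Eq. (17) now follows from Eqs. (19) and (20).

For the second, put $p=-s$, so that $\operatorname{Re}p=\kappa$. Equation (3) is the same for $s$ and $p$. For $x\ge x_m$ we expand in the basis $R_\ell(p)$, $w(p)$, whose Wronskian is $2p$:
$$
R_\ell(s,x)=\frac{R_\ell'(s)w(p)-R_\ell(s)w'(p)}{2p}\bigg|_{x_m}R_\ell(p,x)
+\big[R_\ell(s,x_m)\,\partial_{x_m}-R_\ell'(s,x_m)\big]G(p;x_m,x).
$$
The coefficients are at most $t^Ce^{t^{1/4}}$, by Eq. (19). Lemma 1 bounds $R_\ell(p,x)$ by $t^Ce^{\kappa r}$, and it bounds $G$ and its derivative by $t^C$. ∎

## V. Results

### A. Null geodesics and the wavefront

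**Theorem 1.** *For admissible $H$, the series for $\Psi$ and $\Theta$ converge with all derivatives on compact subsets of the exterior, including the optical axis. They define a smooth linearized vacuum metric $h_{\mu\nu}$, which vanishes for $t<S$.*

*Proof.* Convergence follows from Eq. (12) and the rapid decrease of $N$, since derivatives of the harmonics grow only polynomially in $\ell$. Moving the contour to $\operatorname{Re}s\to+\infty$ shows that $\Theta=0$ for $t+x<0$.

Let $\Psi^X$ be Eq. (10) with $R^X_\ell$ in place of $R_\ell$. The sum $\sum(2\ell+1)Y_\ell e^{2i\varphi}$ is a delta function at $\theta=\pi$. So $\Psi^X$ is the retarded Regge–Wheeler field of a point source at $p_X$, with strength proportional to $H(t+X)$.

By finite propagation speed, $\Psi^X$ vanishes for $t<d(p,p_X)-X$, and hence for $t<S(p)$. Lemma 1 and dominated convergence give $\Psi^X\to\Psi$. Thus $\Psi=0$ for $t<S$.

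Follow an outgoing radial null ray to the past from a point with $t<S$. It stays in that region, because $S$ is 1-Lipschitz, and it reaches $t+x<0$. Integrating Eq. (6) along it gives $\Theta=0$. Since $h_{\mu\nu}$ is local in $\Theta$, it vanishes too. ∎

### B. Power-law tail

**Theorem 2.** *Let $H\neq0$ be admissible, and define $k$, $\tau$ and $H_{\rm tail}$ by Eq. (1). Fix $r_0>2M$ and $0<\delta<1$. As $t\to\infty$, uniformly in the angles and in $r_0\le r\le(1-\delta)t$,*
$$
\begin{aligned}
\psi_0&=2\,\ddot H_{\rm tail}(\tau)\sin^4\tfrac\theta2\;e^{2i\varphi}+O(t^{-k-4}),\\
\psi_4&=\tfrac12f^2\,\ddot H_{\rm tail}(\tau)\cos^4\tfrac\theta2\;e^{2i\varphi}+O(t^{-k-4}),
\end{aligned}\tag{25}
$$
*where $\ddot H_{\rm tail}=2M(k+1)(k+2)\mu_k/\tau^{k+3}$.*

*Proof.* We set $M=1$ and call a term negligible if it is $O(t^{-j})$ for every $j$. We insert Eq. (10) into Eq. (7), with the contour at $\operatorname{Re}s=1/t$. By Eq. (4), the operators $\mathcal T_\pm$ cost only powers of $\ell$, $|s|$ and $r$.

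*Step 1: reduction to the cut.* For $\ell>t^{5/4}$ we have $\ell/r\ge\ell^{1/5}$. Either the last factor of Eq. (12) is at most $e^{-c\ell^{1/5}}$, or $|s|\ge c\ell^{1/5}$ and $N$ is rapidly decreasing. These multipoles are therefore negligible.

In the remaining terms we insert the entire function
$$
\mathcal C(s)=\frac1{\kappa\sqrt\pi}\int_{-\Omega/2}^{\Omega/2}e^{(s-i\omega)^2/\kappa^2}d\omega .
$$
In the strip $|\operatorname{Re}s|\le\kappa$ it is bounded by $e$. It differs from 1 by at most $e^{-t^{4/3}}$ for $|\operatorname{Im}s|\le\Omega/4$, and its modulus is at most $e^{-t^{4/3}}$ for $|\operatorname{Im}s|\ge\Omega$. By Lemma 1, inserting $\mathcal C$ and truncating the integral at $|\operatorname{Im}s|=\Omega$ cause negligible errors.

By Lemma 4 we may now push the contour to $\operatorname{Re}s=-\kappa$, wrapping it around the cut. The horizontal sides contribute at most $\exp(Ct^{5/4}\ln t-t^{4/3})$. The vertical side contributes at most $\exp(Ct^{1/4}-\delta t^{1/3})$. A small circle around $s=0$ contributes nothing in the limit, because $R_\ell=O(|s|^{\ell+1})$ by Lemmas 2 and 3.

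The values of $R_\ell$ on the two edges of the cut are complex conjugates. Up to negligible terms, we are left with
$$
\psi_0=-\frac{e^{2i\varphi}}{4\pi}\int_0^\kappa\frac{d\sigma}{\sigma^2}\,e^{-\sigma t}N(-\sigma)\sum_{\ell\le t^{5/4}}(2\ell+1)Y_\ell\,\mathcal T_+\operatorname{Im}R_\ell(\sigma e^{i\pi}).\tag{26}
$$

*Step 2: the discontinuity.* Let $s=\sigma e^{i\pi}$, and evaluate $W=uw(u'/u-w'/w)$ at $\rho_1$. Since $u$ is real, Lemmas 2 and 3 give
$$
\frac{u'}u-\frac{w'}w=\frac{2\ell+1}{ab}\,e^{O(\sigma)+iO(\sigma^2)}.
$$
Moreover $(s/\ell)^{-2s}=(\sigma/\ell)^{2\sigma}e^{2\pi i\sigma}$. The phase of $R_\ell/s^{\ell+1}$ is thus $2\pi\sigma+O(\sigma^2)$, uniformly in $\ell$ and independently of $r$. Consequently,
$$
\operatorname{Im}R_\ell=2\pi\sigma^{1+2\sigma}\,\frac{2s^{\ell+1}}{(2\ell+1)!!}\,a(r)\,I(\sigma\rho)\,e^{\tilde E},\tag{27}
$$
with a real $\tilde E$ that obeys the bounds in Eq. (16). This is to be compared with
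$$
R^0_\ell=\frac{2s^{\ell+1}}{(2\ell+1)!!}\,r^{\ell+1}I(\sigma r).
$$

*Step 3: the sum over multipoles.* Put $\xi=\sigma(r+\rho_1)\le Ct^{1/3}$ and
$$
\Delta_\ell=\big|\mathcal T_\pm\operatorname{Im}R_\ell-2\pi\sigma^{1+2\sigma}\,\mathcal T_\pm^0R^0_\ell\big|.
$$
We have $i_\ell(\xi)\le\xi^\ell e^\xi/(2\ell+1)!!$ and $e^{\tilde E}\le C^\ell$. The terms with $\ell>t^{1/2}$ therefore contribute negligibly, both in Eq. (26) and in its flat counterpart.

For $\ell\le t^{1/2}$ we have $\tilde E=o(1)$, and we use Eq. (4). The errors are of two kinds.

- We replace $e^{\tilde E}$ by 1 and $I(\sigma\rho)$ by $I(\sigma r)$. By Eq. (16) and $r-\rho=O(1)$, this costs a factor $\sigma$, up to powers of $\ell+\xi$. The same holds after applying $r\partial_r$.
- We replace $a$ by $r^{\ell+1}$ and $\mathcal T_\pm$ by $\mathcal T^0_\pm$. Section IV B gives $|a-r^{\ell+1}|\le C\ell(r+\rho_1)^\ell$ and $r\partial_r\ln a=\ell+1+O(\ell/r)$. This costs a factor $1/r\le C\sigma/\xi$, again up to powers of $\ell+\xi$.

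For $\ell=2$ the second error is smaller. Here $a=r^3$, and at $s=0$ we have exactly $\mathcal T_\pm r^3=12=\mathcal T^0_\pm r^3$. Every other term of Eq. (4) contains a factor $O(\xi)$, so the cost is $\xi/r=O(\sigma)$.

Since $r^{-3}|R^0_\ell|\le2\sigma^3\xi^{-2}i_\ell(\xi)$, we conclude that
$$
\Delta_\ell\le C\sigma^5(\ell+\xi)^C\,i_\ell(\xi)\times
\begin{cases}\xi^{-2},&\ell=2,\\ \xi^{-3},&\ell\ge3.\end{cases}
$$
The quotients $i_2/\xi^2$ and $i_\ell/\xi^3$, $\ell\ge3$, are regular at $\xi=0$. For $\xi\ge1$, powers of the Legendre operator applied to $e^{\xi\cos\theta}=\sum(2\ell+1)i_\ell(\xi)P_\ell(\cos\theta)$ give $\sum\ell^Ci_\ell(\xi)\le C'\xi^{C'}e^\xi$. Hence
$$
\begin{aligned}
\sum_\ell(2\ell+1)\Delta_\ell&\le C\sigma^5(1+\sigma r)^Ce^{\sigma r},\\
\sum_\ell(2\ell+1)|\mathcal T^0_\pm R^0_\ell|&\le C\sigma^3(1+\sigma r)^Ce^{\sigma r}.
\end{aligned}\tag{28}
$$

*Step 4: the integral.* We sum the main term with Eq. (9), and write
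$$
\sigma^{2\sigma}=e^{-2\sigma\ln t}\,[1+O(\sigma|\ln\sigma t|)].
$$
Equation (26) becomes
$$
\psi_0=4\sin^4\tfrac\theta2\;e^{2i\varphi}\int_0^\kappa\sigma^2N(-\sigma)\,e^{-\sigma\tau}d\sigma ,
$$
with an error at most
$$
C\int_0^\infty\sigma^{k+3}(1+|\ln\sigma t|)(1+\sigma t)^Ce^{-\delta\sigma t}d\sigma=O(t^{-k-4}).
$$
Now $N(-\sigma)=\mu_k\sigma^k/k!+O(\sigma^{k+1})$ and $\tau\ge\delta t$. The integral therefore equals $(k+1)(k+2)\mu_k/\tau^{k+3}+O(t^{-k-4})$. This proves the formula for $\psi_0$.

The same steps apply to $\psi_4$, with the second identity of Eq. (9). On the cut, $\Lambda/(\Lambda+12s)=1+O(\sigma)$. By Eq. (5), the term $r^{-4}\partial_t\Theta$ carries one more factor of $\sigma$ than the main term. By Eq. (28), both corrections are $O(t^{-k-4})$. Restoring $M$ completes the proof. ∎

Comparison with Eq. (8) shows that the tail is a plane wave. At equal $r$ and $t$, with $r\gg M$, its amplitude $\ddot H_{\rm tail}$ behind the black hole exceeds that in front by the asymptotic factor
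$$
\Big(\frac{t+r}{t-r}\Big)^{k+3}.
$$
This gives a late-time law for the dependence on direction noticed in Ref. [1]. However, $\sin^4(\theta/2)$ and $\cos^4(\theta/2)$ never vanish together. The tail-free regions reported there cannot persist to late times.

### C. Finite and realistic waveforms

A signal with memory, such as that of a binary merger, has $\mu_0=H(\infty)\ne0$. Its tail is $2MH(\infty)/\tau$, and the curvature decays as $t^{-3}$ even though the incident curvature decays exponentially.

Without memory we have $\mu_1=-\int H\,dv$, and the generic decay is $t^{-4}$.

The finite wave train of Ref. [1] is one period of $A\sin(2\pi v/\lambda)$. It has $\mu_0=\mu_1=0$ and $\mu_2=A\lambda^2/\pi$. Convolution with a smooth bump of unit mass makes it admissible and preserves these values. Its tail is then $2MA\lambda^2/(\pi\tau^3)$.

### D. Sinusoidal wave

**Corollary.** *Let $H$ be smooth, zero for $v\le0$, and equal to $e^{s_0v}$ for large $v$, where $s_0\ne0$ is imaginary. Then the series*
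$$
\Psi_{\rm st}=\frac{e^{s_0t+2i\varphi}}{4s_0}\sum_\ell(2\ell+1)Y_\ell(\theta)R_\ell(s_0,x)
$$
*has terms bounded by $(C/\ell)^\ell$ on each compact set, including the optical axis. On such a set, $\psi_0$ and $\psi_4$ differ from their steady values by $O(t^{-4})$.*

*Proof.* For large $\ell$, Eq. (18) with $t=\ell^{4/5}$ and Lemma 2 give $\|R_\ell(s_0)\|\le(C/\ell)^\ell$ at $x_m$. On a fixed interval, Gronwall's inequality costs only a factor $C^\ell$.

The function $(s-s_0)N(s)$ is the Laplace transform of a smooth function of compact support. So $N$ is rapidly decreasing, and its only singularity is a simple pole at $s_0$, with residue $s_0$. The proof of Theorem 2 is unchanged, except that the contour crosses this pole. The residues sum to $\Psi_{\rm st}$, up to negligible terms. Finally, $N(0)=0$ because the Laplace transform of $H$ is regular at $s=0$, and hence $k\ge1$. ∎

This proves the convergence observed in Ref. [6], and it shows that the steady beam on the optical axis is finite.

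## VI. Conclusions

We have constructed plane-fronted GWs on the Schwarzschild spacetime as solutions of the full linearized Einstein equations. They are smooth on the optical axis and never precede the first light ray. Every nonzero admissible pulse leaves a tail in every direction. At late times this tail is the plane wave (1), which depends only on the mass of the black hole and on one moment of the incident signal. Because the error in Eq. (25) has no logarithm, the theorem also fixes the correction of relative size $M\ln t/t$, which is of second order in $M$.

Theorem 2 is asymptotic, and we have not estimated the time at which the tail overtakes the quasinormal ringing. It does not cover the horizon or the neighbourhood of the outgoing cone $r=t$. The extension to Kerr black holes remains open.

## Appendix: the trace-free synchronous gauge

Reference [1] sets the perturbations of the lapse and the shift to zero, and takes $h_{ij}$ to be trace-free. We show that a vacuum perturbation in this gauge has a time-independent even-parity part.

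Let $\alpha=\sqrt f$ be the lapse, let $D_i$ be the spatial covariant derivative, and put $k_{ij}=\partial_th_{ij}/\alpha$. This tensor is trace-free, and the momentum constraint makes it divergence-free.

The mean curvature obeys $\partial_tK=-D^2\alpha+\alpha K_{ij}K^{ij}$. In this gauge, the linearization of that equation is $D_i(h^{ij}D_j\alpha)=0$. Its time derivative gives
$$
0=\tfrac12k^{ij}D_iD_jf=\frac{M(7M-3r)}{r^4}\,k_{\hat r\hat r}.
$$
By continuity, $k_{\hat r\hat r}=0$ everywhere, so the angular block $k_{AB}$ is trace-free.

The radial part of $D^ik_{ij}=0$ now says that $k_{rA}$ is divergence-free on each sphere. The divergence of the angular part then gives $\nabla^A\nabla^Bk_{AB}=0$. Thus every even-parity harmonic of $k_{ij}$ vanishes.

A plane wave carries radiation of both parities [6], so it cannot be represented in this gauge.
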